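\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\newcommand{\dom}{\mathsf{dom}}

\title[The Lov\'asz-Cherkassky theorem for arbitrary terminal sets]{The Lov\'asz-Cherkassky theorem for arbitrary sets of terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Erd\H{o}s-Menger type form of the Lov\'asz-Cherkassky theorem on edge-disjoint $T$-paths with no restriction on the size of the graph or of $T$. This confirms a conjecture of Jo\'o, who settled the case of countable $T$.
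\end{abstract}
\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph and let $T\subseteq V$ be a set of \emph{terminals}. A \emph{$T$-path} is a finite path that joins two distinct terminals and contains no further terminal. For $t\in T$, a \emph{$t$-cut} is the set $\delta(X)$ of edges leaving some $X\subseteq V$ with $X\cap T=\{t\}$. A cut is \emph{orthogonal} to a system of edge-disjoint paths if it consists of exactly one edge from each of the paths. For a single terminal, the edge version of the infinite Menger theorem provides such a pair:

\begin{thm}[Aharoni and Berger, \cite{AB}]\label{thm: AB}
For every graph $G$, every $T\subseteq V$ and every $t\in T$, there are a system of edge-disjoint $T$-paths starting at $t$ and a $t$-cut orthogonal to it.
\end{thm}

One may ask for a single system that does this for all terminals at once. For a system $\mathcal{P}$ of $T$-paths, let $\mathcal{P}_t$ consist of those members of $\mathcal{P}$ that have $t$ as an end. We call a system $\mathcal{P}$ of edge-disjoint $T$-paths \emph{optimal} if for every $t\in T$ some $t$-cut is orthogonal to $\mathcal{P}_t$. The star with three leaves, its leaves being the terminals, has no optimal system, so a parity condition is needed. The pair $(G,T)$ is \emph{inner Eulerian} if there is no $X\subseteq V\setminus T$ for which $|\delta(X)|$ is finite and odd.

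\begin{thm}[Lov\'asz \cite{Lov}, Cherkassky \cite{Che}]
If $G$ is finite and $(G,T)$ is inner Eulerian, then there is an optimal system of $T$-paths.
\end{thm}

Jo\'o found the structural formulation above and extended the theorem to countable graphs:

\begin{thm}[Jo\'o, \cite{JooLC}]\label{thm: countable}
If $G$ is countable and $(G,T)$ is inner Eulerian, then there is an optimal system of $T$-paths.
\end{thm}

In \cite{JooLC2} he showed that $G$ may be arbitrary as long as $T$ is countable. A variant for locally finite graphs in which ends may be terminals is due to Jacobs, Jo\'o, Knappe, Kurkofka and Melcher \cite{JJKKM}. Jo\'o conjectured that no countability assumption is needed at all (see \cite{JooLC,JooLC2}). To our knowledge the conjecture has remained open for every uncountable size of $T$. We prove it in a slightly stronger form. A set $A_t$ of edges incident with $t\in T$ is \emph{linkable} if it is covered by some system of edge-disjoint $T$-paths starting at $t$.

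\begin{restatable}{thm}{main}\label{thm: main}
If $(G,T)$ is inner Eulerian, then there is an optimal system of $T$-paths. Moreover, if a linkable set $A_t$ is given at each $t\in T$, then the optimal system can be chosen to cover $\bigcup_{t\in T}A_t$.
\end{restatable}

The statement that we actually prove by induction is the following special case.

\begin{restatable}{thm}{cover}\label{thm: cover}
Let $(G,T)$ be inner Eulerian and let a linkable set $A_t$ be given at each $t\in T$. Then some system of edge-disjoint $T$-paths covers $\bigcup_{t\in T}A_t$.
\end{restatable}

Let us see what goes wrong when $T$ is uncountable. It is natural to cut the graph into smaller pieces along an increasing chain of subgraphs and to treat the pieces one after the other. However, the paths witnessing the linkability at a new terminal may run through an old piece, whose edges have already been used. We can stop such a path at the first old vertex $u$ it meets, hoping to join it later to another path stopped at $u$. This hope may fail. Suppose that $u$ is joined to each of two terminals $t_0$ and $t_1$ by $\aleph_1$ parallel edges, that $A_{t_0}$ consists of all edges at $t_0$, and that $A_{t_1}=\varnothing$. If every piece merely leads its edges from $t_0$ to $u$, then no two of the stopped paths can be joined. Thus we must control from which terminals the paths arrive at $u$.

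We gain this control by adding auxiliary edges between $u$ and a carefully chosen terminal. For this to work, the induction has to allow edges at terminals that may be used but need not be covered. That is why Theorem \ref{thm: cover} deals with arbitrary linkable sets, and it is where a Cantor-Bernstein type argument comes in. In \cite{JooCB}, Jo\'o merges two partial solutions by a transfinite sequence of exchanges. A fixed order decides which element has to give way, so that finite witnesses move in one direction only and therefore survive the limit steps. In Section \ref{sec: CB} we use a similar argument to merge an optimal system with the witnesses of the linkability, for all terminals simultaneously. Together with Theorem \ref{thm: countable}, this yields the countable case of Theorem \ref{thm: cover}.

The induction is carried out in Section \ref{sec: proof}. The step for regular cardinals is the main new ingredient. It is akin to Aharoni's technique of popular vertices (see \cite{AB}), and the step for singular cardinals is an instance of Shelah's singular compactness method \cite{She}. Two consequences are given in Section \ref{sec: appl}, one of them for graphs without any parity condition.

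\section{Preliminaries}

We work in ZFC. Graphs may have parallel edges. Loops play no role and are deleted whenever they arise from identifying vertices. A graph is \emph{countable} if $V\cup E$ is countable. All paths are finite. We assume throughout that $T\neq\varnothing$, since otherwise there is nothing to prove. A \emph{club} is a closed unbounded subset of a regular uncountable cardinal.

Besides Theorems \ref{thm: AB} and \ref{thm: countable}, we use two classical results. The first is the theorem of Gale and Stewart \cite{GS}: if in a two-player game of length $\omega$ with perfect information every play won by the first player is won after finitely many moves, then one of the players has a winning strategy. The second is the following.

\begin{thm}[Nash-Williams, \cite{NW}]\label{thm: NW}
The edge set of a graph of any size can be partitioned into finite cycles if and only if the graph has no finite cut of odd size.
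\end{thm}

\begin{obs}\label{obs: cycles}
If $(G,T)$ is inner Eulerian, then $E$ has a partition $\mathcal{C}$ into finite sets such that $|C\cap\delta(X)|$ is even for every $C\in\mathcal{C}$ and $X\subseteq V\setminus T$.
\end{obs}

Indeed, we apply Theorem \ref{thm: NW} after identifying $T$ to a single vertex, and we add the edges with both ends in $T$ as singletons. Note that a union of members of $\mathcal{C}$ meets each such $\delta(X)$ in an even or infinite number of edges.

\section{A Cantor-Bernstein step for systems of $T$-paths}\label{sec: CB}

Let $t\in Y\subseteq V$. A \emph{spoke} of $(t,Y)$ is a path that starts at $t$ and whose last vertex is its only vertex outside $Y$. The next lemma is an edge version of the linkage theorem of Pym \cite{Pym}, for which see also Diestel and Thomassen \cite{DT} and \cite[Section 5.1]{JooCB}. We prove it directly by ordered exchanges, in a form close to the stable matching argument of Fleiner \cite{Fle}.

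\begin{lem}\label{lem: merge}
Let $\mathcal{P}$ and $\mathcal{Q}$ be systems of edge-disjoint spokes of $(t,Y)$ such that $\mathcal{P}$ covers $\delta(Y)$. Then there is a system of edge-disjoint spokes of $(t,Y)$ that covers $\delta(Y)$ as well as the first edge of every $Q\in\mathcal{Q}$.
\end{lem}

\begin{proof}
Call the edges of the paths in $\mathcal{P}$ \emph{red}. The last edge of each $Q\in\mathcal{Q}$ is red. We put a marker on the first red edge of each $Q\in\mathcal{Q}$ and apply transfinite recursion. Suppose that some $P\in\mathcal{P}$ carries two markers. We take the one of them that comes earlier on $P$ and move it to the next red edge of its own path $Q$. This is possible because the marker is not on the last edge of $P$, hence not in $\delta(Y)$, hence not on the last edge of $Q$. Every marker moves only finitely often. Thus at a limit step we can give each marker its eventual position, and the recursion terminates. In the end each $P\in\mathcal{P}$ carries at most one marker.

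Suppose that $P\in\mathcal{P}$ has carried a marker at some point. Since $P$ is finite, it has a last edge among those that were ever marked, and the marker on this edge was never moved away. Therefore:
\begin{itemize}
\item[$(*)$] if an edge $f$ of $P\in\mathcal{P}$ was ever marked, then in the end $P$ carries a marker on $f$ or on a later edge.
\end{itemize}

Let $Q\in\mathcal{Q}$ and let its marker end on the edge $f$ of $P\in\mathcal{P}$. We define $R_Q$ as the union of the initial segment of $Q$ up to and including $f$ and the segment of $P$ after $f$. This graph is connected. Its only edge at $t$ is the first edge of $Q$, and its only edge in $\delta(Y)$ is the last edge of $P$. Hence it contains a spoke through both of these edges.

We take one such spoke for each $Q\in\mathcal{Q}$, together with the members of $\mathcal{P}$ that carry no marker. These spokes cover the required edges. Every red edge in one of the initial segments above has been marked at some point. By $(*)$, it lies neither on one of the final segments used nor on an unmarked member of $\mathcal{P}$. Thus the spokes are edge-disjoint.
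\end{proof}

\begin{prop}\label{prop: merge}
Suppose that there is an optimal system of $T$-paths in $G$, and let a linkable set $A_t$ be given at each $t\in T$. Then there is an optimal system that covers $\bigcup_{t\in T}A_t$.
\end{prop}

\begin{proof}
Let $\mathcal{P}$ be optimal and let the $t$-cut $\delta(X_t)$, where $X_t\cap T=\{t\}$, be orthogonal to $\mathcal{P}_t$. A path in $\mathcal{P}\setminus\mathcal{P}_t$ starts outside $X_t$ and has no edge in $\delta(X_t)$, so it avoids $X_t$. A path in $\mathcal{P}$ from $t$ to $s$ meets $X_t$ in an initial and $X_s$ in a final segment. The sets
\[ Y_t:=X_t\setminus\bigcup_{s\in T\setminus\{t\}}X_s \]
are pairwise disjoint and satisfy $Y_t\cap T=\{t\}$.

We claim that $\delta(Y_t)$ is orthogonal to $\mathcal{P}_t$. Every path in $\mathcal{P}_t$, traversed from $t$, meets $Y_t$ in an initial segment, so it has exactly one edge in $\delta(Y_t)$. Conversely, an edge of $\delta(Y_t)$ belongs to $\delta(X_s)$ for some $s\in T$, possibly $s=t$. Hence it lies on a path in $\mathcal{P}$. This path meets $X_t$ and therefore belongs to $\mathcal{P}_t$.

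It follows that the paths in $\mathcal{P}_t$ have initial segments forming a system of spokes of $(t,Y_t)$ that covers $\delta(Y_t)$. By cutting the paths that witness the linkability of $A_t$ at their first vertex outside $Y_t$, we get a second system of spokes, whose first edges include $A_t$. Lemma \ref{lem: merge} yields edge-disjoint spokes $S_{t,e}$, one with last edge $e$ for each $e\in\delta(Y_t)$, that together cover $A_t$.

For every $P\in\mathcal{P}$ and for both ends $t$ of $P$, we replace the part of $P$ in $Y_t$ by the part of $S_{t,e}$ in $Y_t$, where $e$ is the edge of $P$ in $\delta(Y_t)$. Since the sets $Y_t$ are disjoint, we obtain edge-disjoint $T$-paths. They cover every $A_t$, and the cuts $\delta(Y_t)$ witness that they form an optimal system.
\end{proof}

\begin{cor}\label{cor: base}
Theorem \ref{thm: cover} holds for countable graphs.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm: countable} and Proposition \ref{prop: merge}.
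\end{proof}

\section{The proof of the main results}\label{sec: proof}

\cover*

We apply induction on $\kappa:=|V\cup E|$. By Corollary \ref{cor: base} we may assume that $\kappa$ is uncountable and that the theorem holds for all smaller graphs. Let $A:=\bigcup_{t\in T}A_t$. We fix a partition $\mathcal{C}$ as in Observation \ref{obs: cycles}. For each $t\in T$ we also fix a system $\mathcal{Q}_t$ of edge-disjoint $T$-paths starting at $t$ that covers $A_t$. A set $B\subseteq V\cup E$ is \emph{closed} if it has the following two properties:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} if $e\in B\cap E$, then $B$ contains the ends of $e$ and includes the member of $\mathcal{C}$ that contains $e$;
\item\label{C2} if $t\in B\cap T$ and $Q\in\mathcal{Q}_t$ has an edge in $B$, then all edges of $Q$ are in $B$.
\end{enumerate}
The union of a chain of closed sets is closed. For infinite $\lambda$, every set of size at most $\lambda$ is contained in a closed set of size at most $\lambda$.

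\subsection{Regular cardinals}

Assume that $\kappa$ is regular. We fix an increasing continuous chain $\langle N_\alpha:\alpha<\kappa\rangle$ of closed sets of size less than $\kappa$ with $N_0=\varnothing$ and with union $V\cup E$. For $\alpha<\beta<\kappa$, let
\[ E_{\alpha,\beta}:=E\cap(N_\beta\setminus N_\alpha). \]
A \emph{half-path from $t$ to $u$} is a path from $t\in T$ to $u\in V\setminus T$ whose only terminal is $t$. An \emph{$(\alpha,\beta)$-pattern} is a system of edge-disjoint paths with all their edges in $E_{\alpha,\beta}$ that covers $A\cap E_{\alpha,\beta}$, and in which every path is either a $T$-path or a half-path to a vertex of $N_\alpha$.

Let $o$ be a partial function from $V\setminus T$ to $T$. A pattern \emph{respects} $o$ if it contains no half-path from $o(u)$ to $u$, for any $u\in\dom(o)$.

\begin{lem}\label{lem: pattern}
Let $\alpha<\beta<\kappa$ and suppose that $o(u)\in N_\alpha$ for every $u\in N_\alpha\cap\dom(o)$. Then there is an $(\alpha,\beta)$-pattern that respects $o$.
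\end{lem}

\begin{proof}
We define a graph $H$ on $(V\cap N_\beta)\cup\{s\}$, where $s$ is a new vertex, with terminal set $T':=(T\cap N_\beta)\cup\{s\}$. It has the edges in $E_{\alpha,\beta}$ and the following \emph{auxiliary} edges. Each $u\in(V\setminus T)\cap N_\alpha$ is joined by $|N_\beta|+\aleph_0$ parallel edges to $o(u)$ if $u\in\dom(o)$, and to $s$ otherwise. Then $H$ has fewer than $\kappa$ vertices and edges.

The pair $(H,T')$ is inner Eulerian. Indeed, if $X\subseteq V(H)\setminus T'$ meets $N_\alpha$, then infinitely many auxiliary edges leave $X$. Otherwise no auxiliary edge leaves $X$, and we use that $E_{\alpha,\beta}$ is a union of members of $\mathcal{C}$ by \ref{C1}.

Next we show that $A'_t:=A_t\cap E_{\alpha,\beta}$ is linkable in $H$ for every $t\in T\cap N_\beta$. Consider the paths $Q\in\mathcal{Q}_t$ whose first edge is in $A'_t$. By \ref{C2}, all their edges are in $N_\beta$. If $Q$ has no edge in $N_\alpha$, then it is a $T'$-path in $H$ and we keep it. Suppose that $Q$ has an edge in $N_\alpha$. As its first edge is not in $N_\alpha$, property \ref{C2} gives $t\notin N_\alpha$. Let $u$ be the first vertex of $Q$ in $N_\alpha$. It is not the first vertex of $Q$. Nor is it the last, because $Q$ has an edge with both ends in $N_\alpha$. Hence $u\notin T$. The segment of $Q$ from $t$ to $u$ has all its edges in $E_{\alpha,\beta}$. We extend it by an auxiliary edge at $u$, using distinct auxiliary edges for distinct paths. The new end is in $N_\alpha\cup\{s\}$ and thus differs from $t$. The resulting $T'$-paths witness that $A'_t$ is linkable.

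We apply the induction hypothesis to $(H,T')$ with the sets $A'_t$ and with $A'_s:=\varnothing$. This gives edge-disjoint $T'$-paths covering $A\cap E_{\alpha,\beta}$, and we discard those that have no edge in $A$. Edges of $A$ and auxiliary edges are incident with terminals, so they can only be the first or last edge of a $T'$-path. Therefore a remaining path is either a $T$-path of $G$, or it consists of a half-path from some $t\in T$ to some $u\in N_\alpha$ and one auxiliary edge at $u$. In the latter case we delete the auxiliary edge. If here $u\in\dom(o)$, then $t\neq o(u)$, because the ends of a $T'$-path are distinct. Thus we obtain a pattern that respects $o$.
\end{proof}

We say that $o$ \emph{blocks} the vertex $u\in V\setminus T$ if there is a club $K_u\subseteq\kappa$ with the following property: for all $\alpha<\beta$ in $K_u$, no $(\alpha,\beta)$-pattern respecting $o$ contains a half-path to $u$. If $o\subseteq o'$, then every pattern respecting $o'$ respects $o$, and hence $o'$ blocks every vertex that $o$ blocks. Consequently, Zorn's lemma applies to the partial functions that block every vertex of their own domain. From now on let $o$ be a maximal such function.

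\begin{lem}\label{lem: club}
There is a club $K\subseteq\kappa$ with $0\in K$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{K1} for all $\alpha<\beta$ in $K$, some $(\alpha,\beta)$-pattern respects $o$;
\item\label{K2} for all $\alpha<\beta$ in $K$, no $(\alpha,\beta)$-pattern respecting $o$ contains a half-path to a vertex in $\dom(o)$;
\item\label{K3} for every $u\in V\setminus(T\cup\dom(o))$, $t\in T$ and $\gamma<\kappa$, there are $\alpha,\beta\in K$ with $\gamma<\alpha<\beta$ and an $(\alpha,\beta)$-pattern respecting $o$ that contains a half-path to $u$ from a terminal other than $t$.
\end{enumerate}
\end{lem}

\begin{proof}
For $u\in\dom(o)$, we fix a club $K_u$ witnessing that $o$ blocks $u$. Let
\[ K:=\{\alpha<\kappa:\ o(u)\in N_\alpha\text{ and }\alpha\in K_u\text{ for every }u\in N_\alpha\cap\dom(o)\}. \]
The chain $\langle N_\alpha\rangle$ is continuous and its members are smaller than $\kappa$, so $K$ is a club by the usual diagonal intersection argument. Clearly $0\in K$.

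Part \ref{K1} follows from Lemma \ref{lem: pattern}. If an $(\alpha,\beta)$-pattern with $\alpha,\beta\in K$ contains a half-path to $u\in\dom(o)$, then $u\in N_\alpha\subseteq N_\beta$. Hence $\alpha,\beta\in K_u$, and the pattern does not respect $o$. This proves \ref{K2}.

For \ref{K3}, let $o':=o\cup\{(u,t)\}$. It blocks every vertex in $\dom(o)$, so by the maximality of $o$ it does not block $u$. In particular, the club $K\setminus(\gamma+1)$ is not a witness for blocking. Thus it has elements $\alpha<\beta$ for which some $(\alpha,\beta)$-pattern respects $o'$ and contains a half-path to $u$. This pattern respects $o$, and the half-path does not start at $o'(u)=t$.
\end{proof}

Let $U:=V\setminus(T\cup\dom(o))$. We choose an increasing continuous sequence $\langle\alpha_\xi:\xi<\kappa\rangle$ in $K$ with $\alpha_0=0$, and an $(\alpha_\xi,\alpha_{\xi+1})$-pattern $\mathcal{R}_\xi$ respecting $o$ for each $\xi<\kappa$, in such a way that the following holds:
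\begin{itemize}
\item[$(**)$] for every $u\in U$ and $t\in T$, there are $\kappa$ many $\xi$ for which $\mathcal{R}_\xi$ contains a half-path to $u$ from a terminal other than $t$.
\end{itemize}
If $U=\varnothing$, then \ref{K1} suffices for this. Otherwise let $\langle(u_\xi,t_\xi):\xi<\kappa\rangle$ list every element of $U\times T$ exactly $\kappa$ times. When $\alpha_{2\xi}$ is defined, we apply \ref{K3} with $u_\xi$, $t_\xi$ and $\gamma=\alpha_{2\xi}$ to obtain $\alpha_{2\xi+1}$, $\alpha_{2\xi+2}$ and $\mathcal{R}_{2\xi+1}$. The pattern $\mathcal{R}_{2\xi}$ is then provided by \ref{K1}. At limit steps we take suprema.

The sets $E_{\alpha_\xi,\alpha_{\xi+1}}$ partition $E$. Thus $\mathcal{R}:=\bigcup_{\xi<\kappa}\mathcal{R}_\xi$ is a system of edge-disjoint $T$-paths and half-paths that covers $A$. By \ref{K2}, all its half-paths end in $U$.

For $u\in U$, we enumerate the half-paths to $u$ in $\mathcal{R}$ in order type $\kappa$. We repeatedly match the first unmatched one with an unmatched one that starts at a different terminal. Since fewer than $\kappa$ half-paths have been matched before any given step, $(**)$ guarantees that this is always possible. In the end all of them are matched.

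The union of two matched half-paths is a connected graph with exactly two terminals, both of degree one. Hence it contains a $T$-path through the first edges of both half-paths. A half-path has no edge of $A$ except possibly its first. Therefore, replacing each matched pair by such a $T$-path turns $\mathcal{R}$ into a system of edge-disjoint $T$-paths that covers $A$. This completes the regular case.

\subsection{Singular cardinals}

Assume that $\kappa$ is singular. We follow Hodges' approach \cite{Hod} to singular compactness. A \emph{solution} of a set $Z\subseteq V\cup E$ is a system of edge-disjoint $T$-paths with all their edges in $Z$ that covers $A\cap Z$. If one exists, then $Z$ is \emph{solvable}. A set $B$ is \emph{compatible} with a path system if every path of the system that has an edge in $B$ has all its edges in $B$.

\begin{obs}\label{obs: solvable}\
\begin{enumerate}[label=(\roman*)]
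\item\label{S1} The union of pairwise disjoint solvable sets is solvable.
\item\label{S2} If $B\subseteq Z$ is compatible with a solution of $Z$, then $B$ and $Z\setminus B$ are solvable, by subsystems of that solution.
\item\label{S3} Every closed set $B$ with $|B|<\kappa$ is solvable.
\end{enumerate}
\end{obs}

The first two parts are immediate. For \ref{S3}, the graph $(V\cap B,E\cap B)$ with the terminals $T\cap B$ is inner Eulerian by \ref{C1}, and the sets $A_t\cap B$ are linkable in it by \ref{C2}. So the induction hypothesis applies.

For an infinite cardinal $\lambda<\kappa$, we consider the following game $\Gamma_\lambda$. Let $B^{-1}:=\varnothing$. In round $n<\omega$, Player I chooses $X^n\subseteq V\cup E$ with $|X^n|\leq\lambda$. Player II has to answer with a set $B^n\subseteq V\cup E$ of size at most $\lambda$ such that $B^n\supseteq B^{n-1}\cup X^n$ and $B^n\setminus B^{n-1}$ is solvable. Player II wins if she can answer in every round.

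\begin{lem}\label{lem: game}
Player II has a winning strategy in $\Gamma_\lambda$.
\end{lem}

\begin{proof}
Otherwise Player I has a winning strategy $\sigma$ by the Gale-Stewart theorem. We build an increasing continuous chain $\langle D_\xi:\xi<\lambda^+\rangle$ of closed sets of size at most $\lambda$. We let $D_{\xi+1}$ include every move that $\sigma$ prescribes in a position where all previous moves of Player II are in $\{D_\eta:\eta\leq\xi\}$. There are at most $\lambda$ such positions.

The union of the chain is closed and has size at most $\lambda^+<\kappa$, so it has a solution $\mathcal{P}$. The paths in $\mathcal{P}$ are finite and edge-disjoint. Hence $D_\xi$ is compatible with $\mathcal{P}$ for club many $\xi<\lambda^+$. Let $\xi_0<\xi_1<\dots$ be limit ordinals in this club, and let Player II play $B^n:=D_{\xi_n}$ against $\sigma$. Then $X^n\subseteq B^n$ by construction, and $B^n\setminus B^{n-1}$ is solvable by Observation \ref{obs: solvable}\ref{S2}. Thus she wins, a contradiction.
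\end{proof}

Let $\mu:=\mathsf{cf}(\kappa)$ and let $\langle\kappa_i:i<\mu\rangle$ be an increasing continuous sequence of cardinals with $\kappa_0\geq\mu$ and with supremum $\kappa$. We write $V\cup E=\bigcup_{i<\mu}X_i^0$ with $0<|X_i^0|\leq\kappa_i$. We play all the games $\Gamma_{\kappa_i}$ simultaneously, where Player II follows her winning strategies and Player I opens with $X_i^0$. Let $B_i^n$ be the answer of Player II in round $n$ of $\Gamma_{\kappa_i}$. As soon as it is played, we fix a solution $\mathcal{P}_i^n$ of $B_i^n\setminus B_i^{n-1}$ and a surjection $b_i^n\colon\kappa_i\to B_i^n$. The next move $X_i^{n+1}$ of Player I is the union of the following sets:
\begin{enumerate}[label=(\alph*)]
\item\label{Ga} $B_j^n$ for $j\leq i$;
\item\label{Gb} $b_j^n[\kappa_i]$ for $i\leq j<\mu$;
\item\label{Gc} the edge sets of the paths in $\bigcup_{m\leq n}\mathcal{P}_{i+1}^m$ that have an edge in $B_i^n$.
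\end{enumerate}
This union has size at most $\kappa_i$, so the move is legal.

Let $B_i:=\bigcup_{n<\omega}B_i^n$. Then $\mathcal{P}_i:=\bigcup_{n<\omega}\mathcal{P}_i^n$ is a solution of $B_i$, and the union of the sets $B_i$ is $V\cup E$. The sequence $\langle B_i:i<\mu\rangle$ is increasing by \ref{Ga}. It is also continuous. Indeed, if $j$ is a limit ordinal, then every element of $B_j$ has the form $b_j^n(\xi)$ with $\xi<\kappa_i$ for some $i<j$, and so it is in $B_i$ by \ref{Gb}. Finally, $B_i$ is compatible with $\mathcal{P}_{i+1}$ by \ref{Gc}, and hence $B_{i+1}\setminus B_i$ is solvable. Thus $B_0$ and the sets $B_{i+1}\setminus B_i$ partition $V\cup E$ into solvable sets. By Observation \ref{obs: solvable}\ref{S1}, the proof of Theorem \ref{thm: cover} is complete. \qed

\subsection{Optimal systems}

As in \cite{JooLC}, we pass from the covering statement to optimal systems by contracting suitable cuts.

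\main*

\begin{proof}
By Proposition \ref{prop: merge}, it is enough to find an optimal system. We well-order $T$ and define pairwise disjoint sets $Y_t\subseteq V$ with $Y_t\cap T=\{t\}$ by transfinite recursion. Suppose that $Y_s$ is defined for every $s<t$. Let $G_t$ be obtained from $G$ by identifying each such $Y_s$ to a single vertex, which we call $s$. By Theorem \ref{thm: AB}, in $G_t$ there are a system $\mathcal{S}_t$ of edge-disjoint $T$-paths starting at $t$ and a set $Y_t$ with $Y_t\cap T=\{t\}$ such that $\delta(Y_t)$ is orthogonal to $\mathcal{S}_t$. The set $Y_t$ consists of vertices of $G$ outside the earlier sets $Y_s$, and $\delta(Y_t)$ is the same in $G$ as in $G_t$. Each $e\in\delta(Y_t)$ lies on a unique path in $\mathcal{S}_t$. The initial segment of this path ending with $e$ is a spoke $S_{t,e}$ of $(t,Y_t)$ in $G$.

Let $G^*$ be obtained from $G$ by identifying every $Y_t$ to a single vertex called $t$. Then $(G^*,T)$ is inner Eulerian, since a set of non-terminals of $G^*$ has the same cut in $G^*$ as in $G$. The edges at $t$ in $G^*$ form the set $\delta(Y_t)$, and we claim that it is linkable in $G^*$. We follow each path in $\mathcal{S}_t$ from its edge in $\delta(Y_t)$ until it first enters some $Y_s$. This happens at its last vertex at the latest, and $s\neq t$ because the path does not return to $Y_t$. These segments are edge-disjoint $T$-paths of $G^*$ starting at $t$, which proves the claim.

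By Theorem \ref{thm: cover}, some system of edge-disjoint $T$-paths in $G^*$ covers $\bigcup_{t\in T}\delta(Y_t)$. We extend each of these paths at both of its ends: if it has the edge $e$ at its end $t$, then we add $S_{t,e}$. The new edges lie inside the disjoint sets $Y_t$, so we obtain a system $\mathcal{P}$ of edge-disjoint $T$-paths in $G$. By construction, $\delta(Y_t)$ is orthogonal to $\mathcal{P}_t$ for every $t\in T$.
\end{proof}

\section{Applications}\label{sec: appl}

\subsection{Half-integral packings}
The parity condition can be dropped if each edge may be used twice.

\begin{cor}
For every graph $G$ and $T\subseteq V$, there is a family $\mathcal{P}$ of $T$-paths, repetitions allowed, that uses every edge at most twice and has the following property. For every $t\in T$, there is a $t$-cut $C_t$ such that each member of $\mathcal{P}_t$ has exactly one edge in $C_t$ and each edge of $C_t$ lies on exactly two members of $\mathcal{P}_t$.
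\end{cor}

\begin{proof}
Replacing every edge by two parallel edges makes $(G,T)$ inner Eulerian. We apply Theorem \ref{thm: main} to the new graph and project the paths back to $G$. A cut of the new graph contains either both copies of an edge or neither, so the orthogonal cuts project to cuts $C_t$ as required.
\end{proof}

\subsection{Strongly maximal packings}
A system $\mathcal{P}$ of edge-disjoint $T$-paths is \emph{strongly maximal} if $|\mathcal{Q}\setminus\mathcal{P}|\leq|\mathcal{P}\setminus\mathcal{Q}|$ for every system $\mathcal{Q}$ of edge-disjoint $T$-paths.

\begin{cor}
If $(G,T)$ is inner Eulerian, then there is a strongly maximal system of edge-disjoint $T$-paths.
\end{cor}

\begin{proof}
Let $\mathcal{P}$ be optimal, as witnessed by the $t$-cuts $C_t$, and let $\mathcal{Q}$ be any system of edge-disjoint $T$-paths. Let $W$ be the set of pairs $(t,e)$ such that $e\in C_t$ and $e$ lies on a path in $\mathcal{P}\setminus\mathcal{Q}$. By orthogonality, $|W|=2|\mathcal{P}\setminus\mathcal{Q}|$. A path $Q\in\mathcal{Q}\setminus\mathcal{P}$ has an edge $e\in C_t$ for each of its two ends $t$. Such an edge lies on a path in $\mathcal{P}$, and this path is not in $\mathcal{Q}$ because it shares $e$ with $Q$. Hence $(t,e)\in W$. Distinct paths $Q$ give distinct pairs, and therefore $2|\mathcal{Q}\setminus\mathcal{P}|\leq|W|=2|\mathcal{P}\setminus\mathcal{Q}|$.
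\end{proof}

\end{document}
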